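\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\curvearrowright}
\newcommand{\ii}{\mathbf i}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Disjoint boundaries of CAT(0) groups]{Disjoint boundaries of CAT(0) groups with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a group with rank-1 elements that acts geometrically on a one-parameter family of $2$-dimensional CAT(0) complexes whose visual boundaries are mutually disjoint: the diagonal action on their product is minimal. Hence an equivariant map from an invariant subset of one boundary to another boundary is never continuous, even at one point. This disproves Yang's conjecture that the Myrberg set of a CAT(0) group is independent of the action. We also show that the conjecture cannot fail in a milder way. For any two geometric CAT(0) actions of a non-elementary group with rank-1 elements, either the Myrberg sets are equivariantly homeomorphic or the boundaries are disjoint.
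\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $G$ be a group which is not virtually cyclic. We consider actions of the following kind:
\begin{equation}\label{Setup}
G\text{ acts geometrically on a proper CAT(0) space }X\text{ with a rank-1 element.}
\end{equation}
An element is \textit{rank-1} if it translates along a geodesic line that bounds no flat half-plane. The subject of this paper is how much of the action on the visual boundary $\partial X$ is determined by $G$.

If $G$ is hyperbolic, all of it is. In general even the homeomorphism type of $\partial X$ depends on $X$, by the examples of Croke--Kleiner \cite{CK}. The usual response has been to keep only the directions that look negatively curved, such as
\begin{itemize}
\item the contracting directions, cf.\ \cite{CS,CM};
\item the sublinearly Morse directions, cf.\ \cite{QRT};
\item the Myrberg points, cf.\ \cite{Y}.
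\end{itemize}
The first two sets become invariants of $G$ once they are given new topologies. The third keeps the visual topology, and is defined as follows. Fix a basepoint $o\in X$. A point $\xi\in\partial X$ is a \textit{Myrberg point} if for all $a\ne b$ in $\partial X$ there are $g_n\in G$ with $g_no\to a$ and $g_n\xi\to b$. These points form a non-empty invariant set $\Lambda_m(X)$. Yang showed that it carries both the Patterson--Sullivan measure and the harmonic measures of finitely supported irreducible random walks, and he proposed that it is intrinsic to the group.

\begin{conj}[{\cite[\S1.5]{Y}}]\label{YangConj}
If $G$ acts geometrically on proper CAT(0) spaces $X$ and $Y$, then $\Lambda_m(X)$ and $\Lambda_m(Y)$ are $G$-equivariantly homeomorphic.
\end{conj}

We disprove the conjecture, and show that no other choice of a subset of the boundary can repair it. We then characterize the pairs of actions for which it holds.

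\subsection{Disjoint boundaries}
Following Furstenberg \cite{Fu}, minimal actions of $G$ on compact spaces are called \textit{disjoint} if the diagonal action on their product is minimal. Here is the main result.

\begin{thm}\label{MainThm}
There exist a torsion-free group $G$, an open interval $I$, and actions $G\act X_\tau$ $(\tau\in I)$ as in (\ref{Setup}) on $2$-dimensional piecewise Euclidean complexes, such that for any distinct $\tau_1,\dots,\tau_r\in I$ the diagonal action
$$G\act\partial X_{\tau_1}\times\cdots\times\partial X_{\tau_r}$$
is minimal.
\end{thm}

\begin{cor}\label{MainCor}
Let $X=X_\tau$ and $Y=X_{\tau'}$ with $\tau\ne\tau'$.
\begin{enumerate}
\item If $E\subseteq\partial X$ is non-empty and $G$-invariant, then every equivariant map $E\to\partial Y$ is discontinuous at every point. In particular, Conjecture \ref{YangConj} is false.
\item There is no Baire measurable equivariant map $\partial X\to\partial Y$.
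\item The only compact Hausdorff $G$-space which is an equivariant quotient of both $\partial X$ and $\partial Y$ is a point.
\end{enumerate}
\end{cor}

\begin{rem}
Assertion (1) covers the three sets listed above with their visual topologies, and even a single orbit. By contrast, each $\partial X_\tau$ with the harmonic measure of a fixed simple random walk is the Poisson boundary \cite{KM}. So these boundaries are all isomorphic as measured $G$-spaces.
\end{rem}

\subsection{A dichotomy for Myrberg sets}
The second result says that every counterexample has to be this extreme.

\begin{thm}\label{Dichotomy}
Let $G\act X$ and $G\act Y$ be as in (\ref{Setup}). Then exactly one of the following holds:
\begin{enumerate}
\item $\Lambda_m(X)$ and $\Lambda_m(Y)$ are $G$-equivariantly homeomorphic;
\item the diagonal action $G\act\partial X\times\partial Y$ is minimal.
\end{enumerate}
\end{thm}

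Thus Conjecture \ref{YangConj} holds as soon as the two boundaries have a common non-trivial quotient. This happens, for instance, when $G$ is hyperbolic relative to proper subgroups, since the Bowditch boundary is such a quotient \cite{Tr}.

\subsection{Flat half-planes through prescribed points}
Theorem \ref{MainThm} is deduced from the following geometric statement.

\begin{thm}\label{HalfPlaneThm}
The actions in Theorem \ref{MainThm} can be chosen with the following property. For distinct $\tau_1,\dots,\tau_r\in I$ there is $D>0$ such that for any $g_1,\dots,g_r\in G$ there exists $g\in G$ satisfying:
\begin{itemize}
\item for each $1\le i\le r$, some flat half-plane in $X_{\tau_i}$ contains $go$ and meets the ball $B(g_io,D)$.
\end{itemize}
\end{thm}

A flat half-plane has bounded projection to a rank-1 axis. So the same element $g$ lies in the direction of $g_1$ in the first space, in the direction of $g_2$ in the second, and so on.

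The half-planes lie in \textit{staircases}, that is, copies of the universal cover of a plane with a hole. Changing $\tau$ changes the metric of a staircase by a logarithmic spiral. The perpendicular from a far point to the inner boundary then lands at a very different place. The difficulty is to fit into one compact nonpositively curved complex a staircase along \emph{every} element of its fundamental group. Staircases that branch along a common radial ray cannot spiral, so the word on the inner boundary must be spread sideways as one moves outward. We proceed in three steps.
\begin{enumerate}
\item We tile a staircase self-similarly by rectangles and right triangles. Each ring of the tiling merges neighbouring edge labels, and can be twisted by a small angle.
\item We replace each tile by a product of two graphs, so that labels become paths. An expanding graph immersion closes up finitely many rings into a compact complex.
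\item We attach convex polygons, so that the inner boundaries of staircases represent all elements of the fundamental group.
\end{enumerate}

\subsection{Historical remarks and further questions}
Bowers--Ruane \cite{BR} observed that orbit maps between CAT(0) spaces need not extend to the boundary. Wilson \cite{Wil} showed that the Croke--Kleiner group has uncountably many boundaries. For the contracting directions with the visual topology, Cashen \cite{Ca} found a quasi-isometry of CAT(0) spaces inducing a discontinuous map, and asked about cocompact spaces. His example is a logarithmic spiral on a single staircase, and it is the source of the spiral used here. On the positive side, Abbott--Incerti-Medici \cite{AIM} proved that the visual topology on sublinearly Morse directions is the same for any two cubulations with factor systems. Yang \cite[\S10]{Y} proved that Floyd maps and Cannon--Thurston maps restrict to homeomorphisms of Myrberg sets. Theorem \ref{Dichotomy} is in the spirit of the latter result, but assumes no boundary map.

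Several other ideas are borrowed. The joint limit set of \S\ref{SecDichotomy} is the ``schmear'' of Guilbault--Mooney \cite{GM}. The weighted triangles of \S\ref{SecTiling} come from the theory of power diagrams \cite{Au}. Relators without repeated two-letter subwords, used in \S\ref{SecGroup}, are the device behind Wise's version of the Rips construction \cite{Wis}.

\begin{quest}
Can the second alternative of Theorem \ref{Dichotomy} occur for two cubulations of a group, or for two homotopy equivalent closed Riemannian manifolds of nonpositive curvature?
\end{quest}

\subsubsection*{\textbf{Organization of the paper}}
After the preliminary \S\ref{SecPrelim}, Theorem \ref{Dichotomy} is proved in \S\ref{SecDichotomy}. The three steps above occupy \S\ref{SecTiling}, \S\ref{SecComplex} and \S\ref{SecGroup}. Theorems \ref{MainThm} and \ref{HalfPlaneThm} and Corollary \ref{MainCor} are proved in \S\ref{SSecProofs}.

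\section{Preliminary}\label{SecPrelim}

\subsection{The link condition}
The link of a point in a piecewise Euclidean $2$-complex is a metric graph. The complex satisfies the \textit{link condition} if every embedded cycle in every link has length at least $2\pi$. The universal cover of a finite connected complex with this property is CAT(0) \cite[II.4.1, II.5.2, II.5.6]{BH}. A piecewise straight path is a local geodesic if, at each of its points, its two directions are at distance at least $\pi$ in the link. We call such a pair of directions a \textit{turn} of the path. Complexes will be subdivided without mention.

\begin{lem}\label{FlatLem}
Let $K$ be a finite complex satisfying the link condition, and $\Sigma$ a flat surface. Suppose that a map $\Sigma\to K$ is isometric on the cells of a subdivision, and is injective on the link of each interior point. Then its restriction to any flat half-plane in the interior of $\Sigma$ lifts to an isometric embedding in $\widetilde K$.
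\end{lem}
\begin{proof}
The link of an interior point is sent to an embedded cycle of length $2\pi$. Antipodal points of this cycle are at distance $\pi$, as a shortcut would give a shorter cycle. So straight segments are sent to local geodesics, and these lift to geodesics.
\end{proof}

\subsection{Rank-1 elements}
Let $G\act X$ be as in (\ref{Setup}). For a rank-1 element $f$, write $f^\pm\in\partial X$ for its attracting and repelling points, $A$ for an axis, and $\pi_A:X\to A$ for the shortest projection. The following facts are standard; see \cite[Theorem 5.4]{BF}, \cite[\S III.3]{Ba}, \cite{Ha} and \cite[\S\S2, 3, 11]{Y}.

\begin{lem}\label{Facts}
\begin{enumerate}
\item There is $C>0$ such that $[x,y]$ passes within $C$ of $\pi_A(x)$ and of $\pi_A(y)$ whenever these two points are more than $C$ apart. An axis is rank-1 if and only if it is Morse. So the rank-1 elements are the same for all geometric CAT(0) actions of $G$.
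\item A sequence $x_n\in X$ tends to $f^+$ if and only if $\pi_A(x_n)$ does.
\item We have $f^n\xi\to f^+$ for every $\xi\ne f^-$. The space $\partial X$ is perfect and $G\act\partial X$ is minimal.
\item If rank-1 elements $f_1,f_2$ satisfy $\langle f_1\rangle\cap\langle f_2\rangle=1$, then their pairs of fixed points are disjoint. In this case $f_1^nf_2^n$ is rank-1 for $n\gg0$, and its attracting and repelling points tend to $f_1^+$ and $f_2^-$.
\end{enumerate}
\end{lem}

We need two consequences.

\begin{lem}\label{ConvLem}
Let $f$ be rank-1. If $g_no\to f^+$ and $g_n^{-1}o\to\xi_0$, then $g_n\xi\to f^+$ for every $\xi\in\partial X\setminus\{\xi_0\}$.
\end{lem}
\begin{proof}
Suppose that $g_n\xi\to\eta\ne f^+$ along a subsequence. Choose $y_n$ on the ray $[g_no,g_n\xi)$ so far out that $y_n\to\eta$. By Lemma \ref{Facts}(2), $\pi_A(y_n)$ stays in a fixed negative half of $A$, while $\pi_A(g_no)\to f^+$. By Lemma \ref{Facts}(1) and convexity of the metric, these rays meet a fixed ball. Hence $g_n^{-1}o$ stays at bounded distance from $[o,\xi)$, and $\xi=\xi_0$.
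\end{proof}

\begin{lem}\label{BddProjLem}
If $A$ is a rank-1 axis, the sets $\pi_A(H)$ have uniformly bounded diameter as $H$ ranges over the flat half-planes of $X$.
\end{lem}
\begin{proof}
Let $x,y\in H$ have projections more than $C$ apart, and let $x',y'\in[x,y]\subseteq H$ be $C$-close to these projections. There is a right isosceles triangle $x'zy'$ in $H$ with hypotenuse $[x',y']$. Its legs form a $\sqrt2$-quasi-geodesic with endpoints $C$-close to $A$. By the Morse property, $z$ is uniformly close to $[x',y']$. Since $d(z,[x',y'])=d(x',y')/2$, the lemma follows.
\end{proof}

\section{Joint limit sets and the dichotomy}\label{SecDichotomy}

Let $G\act X_i$ $(1\le i\le r)$ be as in (\ref{Setup}), with basepoints $o_i$. The \textit{joint limit set} is the set $Z$ of accumulation points in $\prod\partial X_i$ of the orbit $\{(go_1,\dots,go_r):g\in G\}$. It is closed and invariant, and it projects onto each factor.

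\begin{lem}\label{FullMinimal}
If $Z=\prod\partial X_i$, then the diagonal action on $\prod\partial X_i$ is minimal.
\end{lem}
\begin{proof}
Fix $\xi_i\in\partial X_i$ and non-empty open sets $U_i\subseteq\partial X_i$. Choose in $U_i$ the attracting point $p_i$ of a rank-1 element. By assumption there are $g_n$ with $g_no_i\to p_i$ for all $i$. We may assume that $g_n^{-1}o_i\to\eta_i$.

Each set $\{g:g\xi_i=\eta_i\}$ is empty or a coset of a subgroup of infinite index. By B.~H.~Neumann's lemma, finitely many such cosets do not cover $G$. So some $g$ has $g\xi_i\ne\eta_i$ for all $i$. Lemma \ref{ConvLem} gives $g_ng\xi_i\in U_i$ for all $i$ and $n\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dichotomy}]
Under (2), the graph of any equivariant map $\Lambda_m(X)\to\partial Y$ is dense in $\partial X\times\partial Y$, so the map is not continuous. Thus the alternatives exclude each other. Assume that (2) fails. By Lemma \ref{FullMinimal}, the joint limit set $Z$ misses a non-empty open set $U\times V$. Denote the basepoints by $o\in X$ and $o'\in Y$, and put $Z(\xi)=\{\eta:(\xi,\eta)\in Z\}$.

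\textbf{1. A rank-1 point with trivial fiber.} By Lemma \ref{Facts}(3)(4), there is a rank-1 element $f$ with $f_X^+\in U$ and $f_Y^-\in V$, where the subscript indicates the space. If $Z(f_X^+)$ contained a point $\eta\ne f_Y^+$, then $f^{-n}(f_X^+,\eta)$ would tend to $(f_X^+,f_Y^-)\notin Z$. Therefore
\begin{equation}\label{FiberEq}
Z(gf_X^+)=\{gf_Y^+\}\quad\text{for all }g\in G.
\end{equation}

\textbf{2. Myrberg points have trivial fibers.} As $G\act\partial Y$ is minimal, $Z$ does not contain $\partial X\times\{f_Y^+\}$. Since $\partial X$ is perfect, there is $b\ne f_X^+$ with $(b,f_Y^+)\notin Z$.

Given $\xi\in\Lambda_m(X)$, choose $g_n$ with $g_no\to f_X^+$ and $g_n\xi\to b$. Then $g_no'\to f_Y^+$ by (\ref{FiberEq}), and we may assume that $g_n^{-1}o'\to\eta_0$. If $\eta\in Z(\xi)$ were different from $\eta_0$, Lemma \ref{ConvLem} would give $g_n(\xi,\eta)\to(b,f_Y^+)\notin Z$. So $Z(\xi)$ is a single point $\Psi(\xi)$. The map $\Psi:\Lambda_m(X)\to\partial Y$ is equivariant, and it is continuous because $Z$ is compact.

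\textbf{3. The image is Myrberg.} Let $g,g'\in G$ with $gf_Y^+\ne g'f_Y^+$. Then $gf_X^+\ne g'f_X^+$ by (\ref{FiberEq}), so $g_n(o,\xi)\to(gf_X^+,g'f_X^+)$ for some $g_n$. Using (\ref{FiberEq}) again, $g_n(o',\Psi(\xi))\to(gf_Y^+,g'f_Y^+)$. Such pairs are dense in $\partial Y\times\partial Y$, so $\Psi(\xi)\in\Lambda_m(Y)$.

Exchanging $X$ and $Y$ gives a continuous map $\Lambda_m(Y)\to\Lambda_m(X)$. Both maps are read off from $Z$, so they are mutually inverse.
\end{proof}

\section{Spiral tilings}\label{SecTiling}

This section is plane geometry. Let $\LL=\{re^{i\theta}:r>0,\ \theta\in\mathbb R\}$ be the universal cover of $\mathbb C^*$, with its flat metric and its group law. Write $\ii=e^{i\pi/2}\in\LL$ for the quarter turn, which has infinite order. Sums of points of $\LL$ are computed in a sector of angle less than $\pi$ containing them.

\subsection{Oriented tiles and weighted triangles}

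\begin{defn}
An \textit{oriented tile} is one of the following:
\begin{itemize}
\item a rectangle in which opposite sides are oriented in the same direction;
\item a triangle $pqc$ with a right angle at $q$, oriented by $p\to q$, $q\to c$ and $p\to c$.
\end{itemize}
A labelling of the edges of a tiling by oriented tiles is \textit{consistent} if opposite sides of each rectangle have the same label, and all three sides of each triangle have the same label. An edge with label $w$ \textit{spells} $w$ along its orientation, and $\bar w$ against it.
\end{defn}

A \textit{weighted triangle} has a real number $F(p)$ at each vertex $p$. Its \textit{center} $c$ is the point where the three functions $F(p)+|\cdot-p|^2$ agree. The \textit{foot} of a side $pp'$ is the orthogonal projection $q$ of $c$ to the line $pp'$. It depends only on $p,p'$ and their weights, and
\begin{equation}\label{FootEq}
\begin{aligned}
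q\text{ is interior to }pp'&\iff|F(p')-F(p)|<|p'-p|^2,\\
q=p'&\iff F(p')-F(p)=|p'-p|^2.
\end{aligned}
\end{equation}
Suppose that the center lies in the closed triangle and each foot lies in its closed side. Consider the six triangles $pqc$, where $q$ is the foot of a side at $p$. The non-degenerate ones are oriented tiles, and they form the \textit{standard subdivision} of the weighted triangle.

\subsection{The model ring}
For $k\in\Z$, let $S_k\subset\LL$ be the quadrant between the rays through $\ii^k$ and $\ii^{k+1}$, with coordinates $(x,y)\mapsto x\ii^k+y\ii^{k+1}$. The \textit{model ring} is the union over all quadrants of the sets $1\le\max(x,y)\le16$.

Given symbols $w_m$ $(m\in\Z)$, define words of sixteen letters by
$$
U_k=\begin{cases}
(w_m\bar w_m)^4\,(\bar w_{m-1}w_{m-1})^4,&k\in6m+\{0,1,2\},\\
(\bar w_mw_m)^4\,(w_{m+1}\bar w_{m+1})^4,&k\in6m+\{3,4,5\},
\end{cases}
$$
and put
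\begin{equation}\label{SubstEq}
w_m':=(\bar w_mw_m)^4\,(w_{m+1}\bar w_{m+1})^4.
\end{equation}
A bar on a word reverses it and bars each letter. The point of these formulas is the following identity, which is checked directly:
\begin{equation}\label{ShiftEq}
\text{if }U_k\text{ begins with }w_m\text{ (resp. }\bar w_m),\text{ then }U_{k+3}=w_m'\text{ (resp. }\overline{w_m'}).
\end{equation}

Tile the model ring by unit squares. Orient and label the edges in $S_k$ so that, in the direction of increasing coordinates, $[t-1,t]\times\{y\}$ spells the $t$-th letter of $U_k$, and $\{x\}\times[t-1,t]$ spells the $t$-th letter of $U_{k+1}$. If $3\mid k$, then $U_k=U_{k+1}$, and we also cut $S_k$ along its diagonal $x=y$, which then spells the same letters. The result is a consistently labelled tiling by oriented tiles.

This tiling can be bent along the diagonals. Call a sequence $z=(z_k)$ in $\LL$ a \textit{frame} if each $z_k$ is close to $\ii^k$, and $z_{k+1}=\ii z_k$ whenever $3\nmid k$. Let $\zeta_k$ be the point with $\zeta_k-z_k\perp z_k$ and $\zeta_k-z_{k+1}\perp z_{k+1}$. Define on $S_k$
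$$
\Phi_z(x,y)=\begin{cases}xz_k+y(\zeta_k-z_k),&x\ge y,\\ x(\zeta_k-z_{k+1})+yz_{k+1},&x\le y.\end{cases}
$$
If $3\nmid k$, this is a similarity. In all cases $\Phi_z$ sends oriented tiles to oriented tiles. It sends the inner boundary of the ring to the polygonal line $P(z)$ with vertices $\dots,z_k,\zeta_k,z_{k+1},\dots$

We next assign weights to the lattice points with $x,y\le8$. Let $\varphi_k(t)=0$ for even $t$. For odd $t$, let $\varphi_k(t)=1$ if $k\equiv0,1,2\pmod6$, and $\varphi_k(t)=-1$ otherwise. Put
$$
F_z(x,y)=\begin{cases}\varphi_k(x)|z_k|^2+\varphi_{k+1}(y)|\zeta_k-z_k|^2,&x\ge y,\\ \varphi_k(x)|\zeta_k-z_{k+1}|^2+\varphi_{k+1}(y)|z_{k+1}|^2,&x\le y.\end{cases}
$$
These formulas agree on the diagonals and on the rays between quadrants. For every horizontal or vertical edge $p\to p'$ in this range,
\begin{equation}\label{PotentialEq}
F_z(p')-F_z(p)=|\Phi_z(p')-\Phi_z(p)|^2.
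\end{equation}
We write $F$ for the weight of the undeformed frame $(\ii^k)$.

\subsection{A flexible strip}
We now retile a strip in the model ring, so that different frames can be used on its two sides. Set $a_0=a_1=a_2=4$, $a_3=a_4=3$, and
$$
J_0=\{0,2,4\},\quad J_1=\{-4,-2,0,2,4\},\quad J_2=J_3=\{-4,-2,0,1,3\},\quad J_4=\{-3,-1,1\}.
$$
For $0\le k\le4$, let $R_k$ be the rectangle $[\min J_k,\max J_k]\times[0,4]$, placed in $\LL$ by $(u,v)\mapsto(a_k+v)\ii^k+u\ii^{k+1}$. The \textit{strip} is the union of these five rectangles and the four \textit{corner squares}
$$[a_k,a_k+4]\times[a_{k+1},a_{k+1}+4]\subset S_k,\qquad0\le k\le3,$$
which join $R_k$ to $R_{k+1}$. It starts on the ray through $1$, crosses $S_0,\dots,S_3$, and ends one unit inside $S_4$. All edges on its boundary have label $w_0$.

Triangulate the strip as follows; see Fig.~\ref{fig:strip}.
\begin{itemize}
\item \textbf{Straight parts.} Whenever $u,u+2\in J_k$, join $(u+1,2)$ to $(u,0)$, $(u+2,0)$, $(u,4)$ and $(u+2,4)$. Join consecutive vertices on the midline $v=2$.
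\item \textbf{Defects.} In $R_2$ and $R_3$, also join $\rho:=(-1,2)$ to $(1,0)$ and $(1,4)$.
\item \textbf{Ends.} In $R_0$ and in $R_4$, join $(0,2)$ to $(1,2)$. This gives two right-angled \textit{end triangles} at each end of the strip.
\item \textbf{Corners.} Translate a corner square to $[0,4]^2$. The adjacent midline vertices are then $(2,-1)$ and $(-1,2)$. Put $p=(2,1)$, $p'=(1,2)$ and $\mu=(\frac{11}4,\frac{11}4)$. Use the five triangles
$$[p,(0,0),(2,-1)],\quad[p,(2,-1),(4,0)],\quad[p,(4,0),(4,2)],\quad[p,(4,2),\mu],\quad[\mu,(4,2),(4,4)],$$
their mirror images in the diagonal, and the triangles $[(0,0),p,p']$ and $[p,p',\mu]$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62]
\foreach \y in {0,4}{
\draw (-4,\y)--(3,\y);
\draw (-4,\y)--(-3,2)--(-2,\y)--(-1,2)--(0,\y);
\draw (-1,2)--(1,\y)--(2,2)--(3,\y);}
\draw (-3,2)--(2,2);
\foreach \x in {-4,-2,0,1,3}{\node[below] at (\x,0) {\small$\x$};}
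\node at (-1.55,2.3) {\small$\rho$};
\begin{scope}[xshift=8cm]
\draw (0,0)--(2,-1)--(4,0)--(4,4)--(0,4)--(-1,2)--cycle;
\draw (2,-1)--(2,1)--(1,2)--(-1,2);
\draw (4,0)--(2,1)--(0,0)--(1,2)--(0,4);
\draw (2,1)--(4,2)--(2.75,2.75)--cycle;
\draw (1,2)--(2,4)--(2.75,2.75)--cycle;
\draw (2.75,2.75)--(4,4);
\node at (3.4,2.85) {\small$\mu$};
\end{scope}
\end{tikzpicture}
\caption{The triangulation near a defect (left) and at a corner (right)}\label{fig:strip}
\end{figure}

Give the boundary vertices of this triangulation the weight $F$. Going along the strip, $F$ equals $0$ up to $u=0$ in $R_2$, then $-1$ up to $u=0$ in $R_3$, and then $-2$. Give each vertex $(u+1,2)$ the weight of $(u,0)$, and each interior vertex of a corner square the weight of the corners of that square. Finally, lower the weights of the two vertices $\rho$ by $3/2$.

\begin{lem}\label{StripLem}
Every triangle other than the end triangles has its center in its interior. Every edge has its foot in its interior, except for the four boundary edges of length $1$.
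\end{lem}
\begin{proof}
A triangle without the vertex $\rho$ has equal weights, so its center is its circumcenter. Apart from the end triangles, the squared side lengths are
$$(5,5,4),\quad(5,5,2),\quad(\tfrac{29}8,\tfrac{29}8,2),\quad(5,\tfrac{29}8,\tfrac{17}8),\quad(4,\tfrac{25}8,\tfrac{17}8).$$
All these triangles are acute.

Near $\rho$, after adding a constant, the weight is $-3/2$ at $\rho$, $0$ at the other vertices with $u\le0$, and $-1$ at those with $u\ge1$. Up to reflection in the midline, the triangles at $\rho$ and their centers are
$$
\begin{array}{c|cccc}
\text{side opposite to }\rho&(-3,2),(-2,0)&(-2,0),(0,0)&(0,0),(1,0)&(1,0),(2,2)\\ \hline
\text{center}&(-\frac{19}8,\frac{17}{16})&(-1,\frac38)&(0,\frac78)&(\frac7{12},\frac{35}{24})
\end{array}
$$
and each center is interior. The statement on feet follows from (\ref{FootEq}): at $\rho$, the weight differences are at most $3/2$ and the squared edge lengths are at least $4$.
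\end{proof}

\subsection{Twisting the ring}
For $\nu\in\LL$ close to $1$, define two frames by
$$
(z_k,z_k')=\begin{cases}(\ii^k,\ \nu^2\ii^k),&k\equiv1,2,3\pmod6,\\(\nu\ii^k,\ \nu\ii^k),&k\equiv4,5,0\pmod6.\end{cases}
$$
Put $P=P(z)$ and $\beta=16\nu\ii^3$. Since $z'_{k+3}=\nu\ii^3z_k$, we have $\beta P=16P(z')$. Let $\mathcal R_\nu\subset\LL$ be the region between $P$ and $\beta P$.

\begin{prop}\label{RingProp}
For all $\nu$ close to $1$, the region $\mathcal R_\nu$ has an edge-to-edge tiling by oriented tiles, invariant under $\ii^6$, with the following properties.
\begin{enumerate}
\item It has a consistent labelling by the symbols $w_m$. Its oriented, labelled combinatorial type does not depend on $\nu$.
\item Its edges on $P$ are $[z_k,\zeta_k]$ and $[z_{k+1},\zeta_k]$. Read toward $\zeta_k$, they spell the first letters of $U_{k+1}$ and $U_k$ respectively.
\item If an edge $e$ of $P$ has label $w_m$, then $\beta e$ consists of sixteen edges of equal length, which spell $w_m'$ in the direction given by $e$.
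\end{enumerate}
\end{prop}
\begin{proof}
We describe one period $S_0\cup\dots\cup S_5$; the period translated by $\ii^{6m}$ is treated in the same way, with $w_m$ in place of $w_0$. In $S_0\cup\dots\cup S_3$, apply $\Phi_z$ on the inner side of the strip and $\Phi_{z'}$ on its outer side. On $S_4\cup S_5$ and on the ray through $1$, both maps are multiplication by $\nu$, and $F_z=F_{z'}=|\nu|^2F$.

This prescribes the positions of the boundary vertices of the strip. Give them the weights $F_z$ or $F_{z'}$ accordingly. Multiply the two interior vertices of the end triangles by $\nu$, and their weights by $|\nu|^2$. Keep all other interior vertices and their weights unchanged. For $\nu$ close to $1$, this small periodic perturbation gives a cell decomposition of $\mathcal R_\nu$.

Each end triangle is moved by a similarity and still has equal weights. So its center remains the midpoint of its hypotenuse. By (\ref{FootEq}) and (\ref{PotentialEq}), the foot of each of the four short boundary edges remains the head of that edge. The other conditions in Lemma \ref{StripLem} are open. Hence the standard subdivisions exist and have constant combinatorial type. Neighbouring subdivisions agree along common edges, with orientations, because feet depend only on edges.

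Each remaining boundary edge of the triangulation is the union of two collinear lattice edges $p\to q\leftarrow p'$. By (\ref{PotentialEq}), its foot is $q$. So the subdivided strip matches the tiles outside it. Label all its edges by $w_0$. This proves (1) and (2), and (3) is a restatement of (\ref{ShiftEq}).
\end{proof}

\subsubsection*{Choice of parameters}
Consider a triangle cut off from a corner $\zeta_k$ of $P$, whose two sides on $P$ occupy fractions of the corresponding edges with ratio in $[\frac35,\frac53]$. Since $\arctan\frac35>\frac\pi8$, for $\nu$ close to $1$ we have
\begin{equation}\label{AngleEq}
\text{all angles of such a triangle exceed }\pi/8,\quad\text{and}\quad P\subset\{|z|<2\}.
\end{equation}
Fix an integer $N$ and a small open interval $I\ni0$ such that Proposition \ref{RingProp} and (\ref{AngleEq}) hold for
$$\nu=6^{1/N}e^{i\tau},\qquad\tau\in\overline I.$$
The \textit{staircase} is the tiled surface $\Sigma_\tau=\bigcup_{j\ge0}\beta^j\mathcal R_\nu$, and $\beta^j\mathcal R_\nu$ is its \textit{$j$-th ring}. The combinatorics of $\Sigma_\tau$ is independent of $\tau$, and
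\begin{equation}\label{BetaEq}
|\beta|^N=6\cdot16^N,\qquad\arg\beta=\tfrac{3\pi}2+\tau.
\end{equation}

\section{A compact complex carrying the staircases}\label{SecComplex}

We now interpret the labels as paths in graphs. The construction depends on an odd integer $h\ge7$, which will be chosen in \S\ref{SSecRelators}.

\subsection{The graphs}
Take a rose with vertex $*$ and four petals $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ of length $2$. Attach a segment of length $h$, called a \textit{hair}, at the midpoint of $\mathsf a$, and another at the midpoint of $\mathsf b$. Call the resulting graph $\Gamma_0$, and its two leaves $s_-$ and $s_+$. Fix paths $\sigma_\pm$ of length $h+1$ from $s_\pm$ to $*$.

Let $\Gamma_{j+1}$ be a chain of sixteen copies of $\Gamma_j$, glued leaf to leaf. The $t$-th copy is traversed from $s_-$ to $s_+$ if the $t$-th letter of (\ref{SubstEq}) is unbarred, and from $s_+$ to $s_-$ otherwise. The first and last leaves of the chain are again called $s_-$ and $s_+$.

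A \textit{crossing} of $\Gamma_j$ is a locally injective path from $s_-$ to $s_+$. If the $w_m$ are crossings of $\Gamma_j$ of length $L$, then (\ref{SubstEq}) defines crossings $w_m'$ of $\Gamma_{j+1}$ of length $16L$.

\begin{lem}\label{ImmersionLem}
There is a locally injective map $\iota:\Gamma_N\to\Gamma_0$ which multiplies lengths by $6$, and sends the hair at $s_\pm$ to a path beginning with $\sigma_\pm\mathsf c^{2h}$.
\end{lem}
\begin{proof}
The branch points of $\Gamma_N$ have valence $3$ or $8$. Send each to $*$, and inject its directions into the eight directions at $*$. An arc between branch points has length $1$, $2$ or $2h$. Send it to a reduced word of $3$, $6$ or $6h$ petals with the prescribed first and last letters. Send the hair at $s_\pm$ to a reduced path $\sigma_\pm\mathsf c^{2h}u_\pm$, where $u_\pm$ has $(h-1)/2\ge3$ letters, the last being prescribed.
\end{proof}

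By local injectivity, $\iota^{-1}(s_\pm)=\{s_\pm\}$.

\subsection{Tile spaces}
To an edge $e$ of the $j$-th ring, of length $|e|$, associate its \textit{side graph} $\Gamma(e)$. This is $\Gamma_j$ with the metric multiplied by $16^{-j}|e|$; the leaves $s_-$ and $s_+$ correspond to the tail and head of $e$. To a tile associate a \textit{tile space} containing the graphs of its sides:
\begin{itemize}
\item for a rectangle with adjacent sides $e,e'$, take $\Gamma(e)\times\Gamma(e')$, with side graphs $\Gamma(e)\times\{s_\pm\}$ and $\{s_\pm\}\times\Gamma(e')$;
\item for a triangle with legs $e=pq$ and $e'=qc$, take $\Gamma(e)\times\Gamma(e')$, with side graphs $\Gamma(e)\times\{s_-\}$, $\{s_+\}\times\Gamma(e')$ and the diagonal.
\end{itemize}
By Pythagoras' theorem the diagonal is isometric to the graph of the hypotenuse. The following properties are immediate.
\begin{enumerate}
\item[\textbf{(T1)}] Links in a tile space are complete bipartite graphs with edges of length $\pi/2$. Distinct directions of one side graph are at distance $\pi$.
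\item[\textbf{(T2)}] Two side graphs of a tile space meet only in a leaf, which corresponds to a corner of the tile. The link there is an arc, in which the distance between the two side directions is the angle of the tile.
\end{enumerate}

Take one tile space for each tile of the rings $0,\dots,N-1$, modulo $\ii^6$. Within a ring, glue them along the graphs of common edges. Now let $e\subset\beta^jP$ be an edge of the $j$-th ring, with $1\le j\le N$. By Proposition \ref{RingProp}(3), $\Gamma(e)$ is isometric to the chain formed by the graphs of the sixteen edges of the previous ring contained in $e$. For $j<N$, glue by this isometry. For $j=N$, write $e=\beta^Ne_0$. By (\ref{BetaEq}), $\Gamma(e)$ is $\Gamma_N$ scaled by $6|e_0|$, so $\iota:\Gamma(e)\to\Gamma(e_0)$ is a local isometry. Attach the last ring to the first by these maps.

The result is a finite connected piecewise Euclidean $2$-complex $K_\tau$. Its underlying space $K$ is independent of $\tau$. Let $o\in K$ be the point corresponding to the vertex $z_0\in P$.

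\begin{lem}\label{LinkLem}
The complex $K_\tau$ satisfies the link condition. At each point of a side graph, distinct directions of that graph are at distance at least $\pi$.
\end{lem}
\begin{proof}
Away from the side graphs, use (T1). Next consider a vertex of the tiling that is a corner of all tiles containing it. This includes the vertices of $P$, each of which is identified with exactly one point of the last ring. By (T2), its link is a circle of length $2\pi$ with some dangling arcs.

Any other point $x$ is a non-leaf point of a graph $\Gamma(e)$, where $e$ is interior to one of the rings $0,\dots,N-1$ or lies on its inner boundary. Let $E$ be the set of directions of $\Gamma(e)$ at $x$. The link of $x$ is a union of \textit{pieces} meeting only in $E$. If $e\not\subset P$, there is one piece for each side of $e$. If $e\subset P$, there is one piece for the tile of the $0$-th ring at $e$, and one for each point of $\iota^{-1}(x)$.

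A piece is either a link in a tile space, or comes from a vertex of the previous ring that lies inside an edge of the next. In the second case it is an arc of length $\pi$, with dangling arcs, joining two points of $E$. As $\iota$ is locally injective, each piece embeds in the link. Within each piece, the points of $E$ are mutually at distance at least $\pi$. An embedded cycle which is not in a single piece contains two subpaths, each joining distinct points of $E$ inside one piece. Both assertions follow.
\end{proof}

\subsection{Staircase maps}

\begin{lem}\label{StairLem}
Let $(w_m)_{m\in\Z}$ be any sequence of crossings of $\Gamma_0$ of a common length $L$. Multiply the metric of $\Sigma_\tau$ by $L$. Then there is a map $\Sigma_\tau\to K_\tau$ satisfying the hypotheses of Lemma \ref{FlatLem}, such that:
\begin{enumerate}
\item an edge $e\subset P$ with label $w_m$ is sent to the path $w_m$ in $\Gamma(e)$;
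\item the vertices $\ii^{6m}z_0$, and the vertices $\beta^jz_0$ with $N\mid j$, are sent to $o$;
\item the image in $K$ of each edge of the tiling is a path independent of $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Define the crossings for the ring $j+1$ from those for the ring $j$ by (\ref{SubstEq}), composing with $\iota$ whenever $N\mid j+1$. If $j=aN+b$ with $0\le b<N$, we obtain crossings of $\Gamma_b$ of length $6^a16^jL$.

An edge of the $j$-th ring has the form $\beta^{aN}e$, with $e$ in the $b$-th ring. Send it to the crossing of $\Gamma(e)$ given by its label. This path has length $6^a16^{aN}L|e|$, so lengths are preserved by (\ref{BetaEq}). Map a rectangle by the product of the crossings on its sides. Map a triangle by the restriction of $w\times w$, where $w$ is the crossing on its three sides. These maps fit together by Proposition \ref{RingProp}, and (1)--(3) hold.

Inside a tile the map is a product of locally injective paths, so it is injective on links. At a vertex that is a corner of all its tiles, the link goes onto the circle found in the proof of Lemma \ref{LinkLem}. At any other interior point of $\Sigma_\tau$ on an edge, the two halves of the link embed in two different pieces, and meet $E$ only in their endpoints.
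\end{proof}

\section{Staircases along every group element}\label{SecGroup}

The inner boundaries of the staircases represent only some elements of $\pi_1(K)$. In this section we pass to a quotient in which they represent all elements, keeping the link condition for every $\tau$.

\subsection{Geodesics along the inner boundary}
For $h\le p\le2h-1$, consider the crossing
$$\omega_p=\sigma_-\,\mathsf c^p\,\mathsf d^{\,4h-2p}\,\mathsf c^{-p}\,\bar\sigma_+$$
of $\Gamma_0$. All of these have length $L=10h+2$. Read from either end, $\omega_p$ follows the $\iota$-image of the corresponding hair of $\Gamma_N$ for the distance $h+1+2p\in[3h,5h]$, and then leaves it at $*$ along $\mathsf d^{\pm1}$. The point of the hair at which this happens is an interior point, and is different for different $p$. We call it the \textit{exit point}.

Suppose that every $w_m$ is one of the $\omega_p$, and consider the image of $P$ in $K_\tau$. At a corner $\zeta_k$, the last ring contributes one rectangle or two right triangles. In their tile spaces, the products of hairs contain a convex Euclidean quadrilateral (a rectangle or a right kite) whose two sides at this corner are the two end hairs. So we may \textit{cut the corner}: replace the subpath between the two exit points by the straight segment joining them in this quadrilateral. This does not change the homotopy class of the path.

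Consider the turn at an endpoint of such a segment. The exit point contributes a piece to the link of $*$, namely an arc of length $\pi$ joining the two directions of $\mathsf c$. One direction $u$ of the turn lies on this arc, and by (\ref{AngleEq}) it is more than $\pi/8$ from both ends. The other is a direction of $\mathsf d$. By Lemma \ref{LinkLem},
\begin{equation}\label{ExcessEq}
\text{the two directions of such a turn are more than }9\pi/8\text{ apart.}
\end{equation}
At all other points, including the vertices $z_k$, the two directions of the path with all corners cut are at least $\pi$ apart.

\subsection{The relators}\label{SSecRelators}
Let $\Theta\subset K$ be the union of all side graphs. It is a connected graph, whose vertices we take to be its branch points and the images of the vertices of the tiling. Each tile space is attached along the union of its side graphs, which is connected and carries its fundamental group. So $\pi_1(\Theta)\to\pi_1(K)$ is onto. The number of edges of $\Theta$ is at most a constant $E_0$, and their lengths are $O(h)$, with constants \emph{independent of $h$}.

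Let $n$ and $M$ be integers, to be fixed below, with $M\ge(n+1)(E_0+1)$ and $Mn<h$. Enlarge $K_\tau$ to a complex $K_\tau'$ by adding the following edges of length $h$:
\begin{itemize}
\item an edge from $o$ to each other vertex of $\Theta$;
\item loops $y_1,\dots,y_M$ at $o$.
\end{itemize}
This adds only isolated points to the old links. Completing each edge $e$ of $\Theta$ by edges of the first kind gives a loop $x_e$ at $o$. The $x_e$ and the $y_k$ generate $\pi_1(K')$.

Choose $Mn$ distinct integers $p(k,l)\in[h+1,2h-1]$, for $1\le k\le M$ and $1\le l\le n$. The \textit{$k$-th block} is the sequence of $n+1$ crossings
$$\omega_h,\ \omega_{p(k,1)},\ \dots,\ \omega_{p(k,n)}.$$
Take it as $w_0,\dots,w_n$, and put $w_{n+1}=\omega_h$. Let $\gamma_k$ be the image of the part of $P$ from $z_0$ to $\ii^{6(n+1)}z_0$, with all corners cut. It is a loop at $o$ whose homotopy class is independent of $\tau$. For each $1\le l\le n$, \textit{mark} the turn of $\gamma_k$ at the beginning of the segment that cuts the corner $\zeta_{6l}$.

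The crossing $\omega_{p(k,l)}$ is used only by $\gamma_k$, and only once in each of the twelve side graphs of $P$. Hence
\begin{equation}\label{PrivateEq}
\text{the exit point of a marked turn is the endpoint of no other cutting segment of }\gamma_1,\dots,\gamma_M.
\end{equation}

Assign distinct integers $d(e)\in[2,E_0+1]$ to the edges of $\Theta$. The \textit{relators} are the closed paths
\begin{equation}\label{RelatorEq}
\gamma_k\,y_k^{-1},\qquad x_e\,y_{d(e)}y_{2d(e)}\cdots y_{(n+1)d(e)},\qquad W:=y_1y_2\cdots y_M.
\end{equation}
Their \textit{corners} are the marked turns and the turns between two consecutive letters $y_k,y_l$, including $y_M,y_1$ in $W$. No two-letter word $y_ky_l$ occurs twice, and $y_1y_1$ does not occur.

Each relator has at least $n$ corners. The subpaths between consecutive corners have lengths in $[h,Ch]$, where $C$ is independent of $h,n,M,\tau$. If $n$ is large in terms of $C$, any such cyclic list of lengths is realized by a convex polygon inscribed in a circle. The radius is at least $nh/2\pi$, so each exterior angle is at most $2\arcsin(\pi C/n)$. We now fix $n$ so that this is at most $\pi/8$, then fix $M$, and finally fix $h$.

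Attach these polygons isometrically along the relators, and call the result $K_\tau^+$.

\begin{prop}\label{CurvatureProp}
The complex $K_\tau^+$ satisfies the link condition.
\end{prop}
\begin{proof}
Interior points of the polygons cause no problem. At a point of $K_\tau'$, each passage of a relator adds to the old link one \textit{new arc}, joining the two directions of its turn. In the old link these directions are at least $\pi$ apart. The new arc has length $\pi$, unless the turn is a corner, in which case its length is at least $7\pi/8$. An embedded cycle with no new arc is long enough by Lemma \ref{LinkLem}. A cycle with three or more new arcs has length at least $21\pi/8$. So consider a cycle with one or two new arcs.

\textbf{Case 1.} One of them comes from a corner $y_ky_l$. Both its endpoints are isolated in the old link. So the cycle must contain a second new arc with the same endpoints. This is impossible, since $y_ky_l$ occurs only once.

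\textbf{Case 2.} There is exactly one new arc, and it is not of that kind. The cycle has length at least $\pi+\pi$ if the turn is unmarked, and at least $7\pi/8+9\pi/8$ by (\ref{ExcessEq}) if it is marked.

\textbf{Case 3.} There are two new arcs, neither of that kind. Suppose that one comes from a marked turn, and let $u$ be its endpoint on the piece of the exit point. The interior of this piece contains no direction of $\Theta$. By (\ref{PrivateEq}), it therefore contains no endpoint of any other new arc. So the cycle continues from $u$ to an end of the piece, which adds at least $\pi/8$ to its length. Distinct marked turns use distinct pieces. Thus each of the two new arcs accounts for length at least $\pi$, and the cycle has length at least $2\pi$.
\end{proof}

Let $G=\pi_1(K_\tau^+,o)$, and let $X_\tau$ be the universal cover, with a basepoint over $o$ again denoted by $o$. The group $G$ is the quotient of $\pi_1(K')$ by the classes of (\ref{RelatorEq}), so it does not depend on $\tau$. It acts freely and geometrically on the CAT(0) complex $X_\tau$, and hence is torsion-free.

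\begin{lem}\label{PositiveLem}
Every element of $G$ is a positive word in $y_1,\dots,y_M$. The element $y_1$ is rank-1.
\end{lem}
\begin{proof}
The second family in (\ref{RelatorEq}) shows that the $y_k$ generate $G$, and the relator $W$ expresses each $y_k^{-1}$ as a positive word. The two directions of the loop $y_1$ are isolated in the old link of $o$, and no new arc joins them. So they are at least $7\pi/4$ apart. Therefore $y_1$ lifts to a geodesic line, and this line bounds no flat half-plane.
\end{proof}

\subsection{Proofs of the main results}\label{SSecProofs}

\begin{proof}[Proof of Theorem \ref{HalfPlaneThm}]
Assume that $\tau_1<\dots<\tau_r$. For a positive multiple $j$ of $N$, put
$$l_i=\left\lfloor\frac{j(3\pi/2+\tau_i)}{3\pi(n+1)}\right\rfloor.$$
As $j\to\infty$, the number $l_1$ and all the differences $l_{i+1}-l_i$ tend to infinity. Choose positive words representing $g_1,\ g_1^{-1}g_2,\ \dots,\ g_{r-1}^{-1}g_r$. Fix $j$ large, and concatenate these words, inserting suitable powers of the relator $W$ before each of them. Continuing arbitrarily on both sides, we obtain a sequence $(k_l)_{l\in\Z}$ such that $y_{k_1}\cdots y_{k_{l_i}}$ differs from $g_i$ by at most $M$ letters on the right. Thus, in $X_{\tau_i}$,
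\begin{equation}\label{PrefixEq}
d(y_{k_1}\cdots y_{k_{l_i}}o,\ g_io)\le Mh.
\end{equation}

Let $(w_m)$ be the concatenation of the blocks with indices $k_l$, the block $k_1$ starting at $m=0$. Lemma \ref{StairLem} gives maps $\Sigma_\tau\to K_\tau\subset K_\tau^+$. Lift them to $1$-Lipschitz maps $\Psi_\tau:\Sigma_\tau\to X_\tau$ with $\Psi_\tau(z_0)=o$. Since $\gamma_k=y_k$ in $G$,
$$\Psi_\tau(\ii^{6(n+1)l}z_0)=y_{k_1}\cdots y_{k_l}o\qquad(l\ge0).$$
By Lemma \ref{StairLem}(2)(3), we have $\Psi_\tau(\beta^jz_0)=go$ for an element $g\in G$ which is \emph{independent of $\tau$}.

Now take $\tau=\tau_i$, and let $\theta=\arg(\beta^jz_0)$. The set
$$H=\{te^{i\phi}\in\LL:\ |\phi-\theta|<\pi/2,\ t\cos(\phi-\theta)\ge2\}$$
is a flat half-plane containing $\beta^jz_0$. By (\ref{AngleEq}) it lies in the interior of $\Sigma_\tau$. By Proposition \ref{CurvatureProp} and Lemma \ref{FlatLem}, $\Psi_\tau(H)$ is a flat half-plane in $X_\tau$ containing $go$.

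By (\ref{BetaEq}) and the choice of $l_i$, the angle $\theta$ differs from the argument of $\ii^{6(n+1)l_i}z_0$ by at most $3\pi(n+1)$. So this vertex is joined to $2e^{i\theta}\in H$ by a radial segment and a circular arc in $\Sigma_\tau$, of total length at most $L(2+6\pi(n+1))$. In view of (\ref{PrefixEq}), we may take $D=Mh+L(3+6\pi(n+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
As $X_\tau$ contains flat half-planes, $G$ is not virtually cyclic. So the actions are as in (\ref{Setup}), with the rank-1 element $f=y_1$. Let $A_i$ be its axis in $X_{\tau_i}$, and $f_i^+$ its attracting point there.

Fix $b_1,\dots,b_r\in G$. For each $t\in\mathbb N$, apply Theorem \ref{HalfPlaneThm} to the elements $b_1f^t,\dots,b_rf^t$, and let $g(t)$ be the resulting element. By Lemma \ref{BddProjLem}, the projections of $g(t)o$ and $b_if^to$ to $b_iA_i$ are at a distance bounded independently of $t$. By Lemma \ref{Facts}(2), $g(t)o\to b_if_i^+$ in $X_{\tau_i}$ for every $i$. The points $(b_1f_1^+,\dots,b_rf_r^+)$ are dense in $\prod\partial X_{\tau_i}$, so the joint limit set is the whole product. Lemma \ref{FullMinimal} completes the proof.
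\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
\textbf{(1).} The graph of an equivariant map $\Psi:E\to\partial Y$ is non-empty and invariant, so it is dense in $\partial X\times\partial Y$. Hence, for every non-empty open $U\subseteq\partial X$, the set $\Psi(U\cap E)$ is dense in $\partial Y$. This rules out continuity at any point. The set $E=\Lambda_m(X)$ is non-empty by \cite{Y}, so Conjecture \ref{YangConj} fails.

\textbf{(2).} A Baire measurable map is continuous on a dense $G_\delta$ set. The intersection of the translates of this set is non-empty and invariant, contradicting (1).

\textbf{(3).} Given two equivariant quotient maps onto the same space, the pairs $(\xi,\eta)$ with equal images form a non-empty closed invariant subset of $\partial X\times\partial Y$. It must be the whole product, so the quotient is a point.
\end{proof}

\begin{thebibliography}{AIM22}

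\bibitem[AIM22]{AIM} C.~Abbott and M.~Incerti-Medici, \emph{Hyperbolic projections and topological invariance of sublinearly Morse boundaries}, arXiv:2212.09539.

\bibitem[Aur87]{Au} F.~Aurenhammer, \emph{Power diagrams: properties, algorithms and applications}, SIAM J. Comput. 16 (1987).

\bibitem[Bal95]{Ba} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem[BF09]{BF} M.~Bestvina and K.~Fujiwara, \emph{A characterization of higher rank symmetric spaces via bounded cohomology}, Geom. Funct. Anal. 19 (2009).

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BR96]{BR} P.~Bowers and K.~Ruane, \emph{Boundaries of nonpositively curved groups of the form $G\times\mathbb Z^n$}, Glasgow Math. J. 38 (1996).

\bibitem[Cas16]{Ca} C.~Cashen, \emph{Quasi-isometries need not induce homeomorphisms of contracting boundaries with the Gromov product topology}, Anal. Geom. Metr. Spaces 4 (2016).

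\bibitem[CK00]{CK} C.~Croke and B.~Kleiner, \emph{Spaces with nonpositive curvature and their ideal boundaries}, Topology 39 (2000).

\bibitem[CM19]{CM} C.~Cashen and J.~Mackay, \emph{A metrizable topology on the contracting boundary of a group}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[CS15]{CS} R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015).

\bibitem[Fur67]{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967).

\bibitem[GM10]{GM} C.~Guilbault and C.~Mooney, \emph{Cell-like equivalences and boundaries of CAT(0) groups}, arXiv:1011.1298.

\bibitem[Ham09]{Ha} U.~Hamenst\"adt, \emph{Rank-one isometries of proper CAT(0)-spaces}, Contemp. Math. 501, Amer. Math. Soc., 2009.

\bibitem[KM99]{KM} A.~Karlsson and G.~Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. 208 (1999).

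\bibitem[QRT19]{QRT} Y.~Qing, K.~Rafi and G.~Tiozzo, \emph{Sublinearly Morse boundary I: CAT(0) spaces}, arXiv:1909.02096.

\bibitem[Tra13]{Tr} H.~C.~Tran, \emph{Relations between various boundaries of relatively hyperbolic groups}, Internat. J. Algebra Comput. 23 (2013).

\bibitem[Wil05]{Wil} J.~Wilson, \emph{A CAT(0) group with uncountably many distinct boundaries}, J. Group Theory 8 (2005).

\bibitem[Wis98]{Wis} D.~Wise, \emph{Incoherent negatively curved groups}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem[Yan22]{Y} W.~Yang, \emph{Conformal dynamics at infinity for groups with contracting elements}, arXiv:2208.04861.

\end{thebibliography}

\end{document}
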